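# Deciding the Diameter of Nilpotent and Two-Generator Permutation Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether the diameter of a permutation group, with respect to given generators, is at most a number given in binary. For abelian groups the problem is $\Pi_2^p$-complete, and Lohrey and Rosowski conjectured the same for nilpotent groups. First, we reduce bounding the length of one element to bounding the diameter, enlarging the group only by an abelian direct factor. We then show that both problems are PSpace-complete for metabelian nilpotent groups of class 3. This refutes the conjecture unless $\Pi_2^p=\mathrm{PSpace}$, and class 3 is optimal. Further, we prove that the diameter problem is PSpace-complete for solvable groups with two generators. For these groups, it is PSpace-hard even to compute the diameter $D$ with additive error $D^{1-\varepsilon}$.

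## 1. Introduction

***Motivation.*** The moves of a puzzle such as Rubik's cube generate a permutation group. The *length* of a group element is the least number of moves that produce it, and the *diameter* of the group is the greatest length of an element. Whether a position can be reached at all is decidable in polynomial time (Furst, Hopcroft, & Luks, 1980). Lengths, however, can be exponential in the number of points.

Lower bounds for the diameter face two obstacles. Every move can be undone, so a word that misrepresents a computation cannot be rejected for good. Moreover, a reduction has to control all elements of the group, including those that encode nothing. The following example shows how we deal with the first obstacle.

**Example 1.** For a prime $p$, consider the permutations
$$\mathit{on}\colon(x,y)\mapsto(x+1,\;y+x^2),\qquad \mathit{off}\colon(x,y)\mapsto(x-1,\;y+(x-1)^2)$$
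of $\mathbb Z_p^2$. Think of $x$ as a switch. The word $\mathit{on}\,\mathit{off}\,\mathit{on}\,\mathit{off}$ operates it correctly and fixes $(0,0)$. The word $\mathit{on}\,\mathit{on}\,\mathit{off}\,\mathit{off}$ sends this point to $(0,2)$. Thus, errors push $y$ along a cycle of length $p$. A long word may push it all the way round. But $k$ letters displace $y$ by at most $k^3$, so errors cannot hide from several primes whose product exceeds $k^3$. Primes of size polynomial in $\log k$ suffice. ⊣

***Problems and related work.*** We consider two problems, in which $\Sigma$ is a list of permutations and $k$ is given in binary:

- **Length:** given $\Sigma$, $k$ and a permutation $g$, is the length of $g$ at most $k$?
- **Diameter:** given $\Sigma$ and $k$, is the diameter of $\langle\Sigma\rangle$ at most $k$?

In their *directed* versions, inverses of generators may not be used.

Even and Goldreich (1981) proved NP-hardness of both problems. Jerrum (1985) showed that directed Length is PSpace-complete, already for two generators. Lohrey and Rosowski (2023) proved that Diameter is $\Pi_2^p$-complete if $k$ is unary or the group is abelian. They conjectured that the general problem is PSpace-complete. They also conjectured that it stays in $\Pi_2^p$ for nilpotent, and perhaps even solvable, groups.

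We recall a recent announcement by Lohrey and Thumm, which we have been unable to verify, that the first conjecture is true and that the second holds for nilpotency class 2. Both statements are proved below, but we claim no priority for them. To our knowledge, the complexity was open for every class above 2, as was that of Diameter for a bounded number of generators.

Our lower bounds resemble a construction that Kurucz, Ryzhikov, Savateev, and Zakharyaschev (2022), extending Cho and Huynh (1991), applied to first-order definability of regular languages. They take the automata of Kozen (1977), one for each tape cell of a Turing machine, and mount them on a cycle of prime length. Motion around the cycle then reveals whether a word is a correct computation. In their construction an error leads to a trash state, which is unavailable in a group. We keep the cell-by-cell checkers, and record errors as displacements modulo several primes.

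***Our contribution.*** The results are collected in Table 1.

Our first main result is that Length and Diameter are PSpace-complete for nilpotent groups of class 3 (Theorem 3). The checkers of Example 1 give this for Length. To pass to Diameter, we add generators and abelian counters that bring all but one of the critical elements within the bound (Theorem 2).

Our second main result is that Diameter is PSpace-complete for two generators and remains hard under large additive errors (Theorem 5). Here the checkers are dihedral groups, and an error is a step backwards.

| class of groups | Length | Diameter |
|---|---|---|
| abelian | NP (known) | $\Pi_2^p$ (known) |
| nilpotent of class 2 | NP [Th. 4] | $\Pi_2^p$ [Th. 4] |
| metabelian, nilpotent of class 3 | **PSpace** [Th. 3] | **PSpace** [Th. 3] |
| two generators | PSpace (directed; Jerrum, 1985) | **PSpace** [Th. 5] |

*Table 1: Completeness results. Our main results are in bold.*

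***Structure.*** Section 2 fixes notation. Section 3 reduces Length to Diameter. Sections 4 and 5 treat nilpotent groups, and Section 6 groups with two generators. Section 7 lists open questions. A combinatorial encoding is deferred to the appendix.

## 2. Preliminaries

***Groups and lengths.*** A *word* over $\Sigma$ is a sequence of generators and their inverses. It is *positive* if it has no inverses. We write $|g|_\Sigma$ for the least length of a word with value $g$, or $\infty$ if there is none. We write $\operatorname{diam}(\Sigma)$ for the maximum of $|g|_\Sigma$ over $\langle\Sigma\rangle$. Using positive words only, we obtain $\operatorname{diam}^+(\Sigma)\ge\operatorname{diam}(\Sigma)$. The two coincide if $\Sigma$ is closed under inverses. The *group of* an instance $(\Sigma,g,k)$ of Length is $\langle\Sigma\cup\{g\}\rangle$.

All versions of both problems are in PSpace. For Length, guess a word letter by letter, store only its value and length, and apply Savitch's theorem. For Diameter, do this for every element of $\langle\Sigma\rangle$ in turn.

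A group is *nilpotent of class* $c$ if all commutators $[\dots[[g_0,g_1],g_2],\dots,g_c]$ are trivial; we do not require $c$ to be minimal. It is *metabelian* if its commutator subgroup is abelian.

***Cycles of prime length.*** For $X\ge1$, let $\Pi(X)$ be the least product $3\cdot5\cdots p$ of consecutive odd primes that is at least $X$. Then $\Pi(X)\le pX$, and $p$ is polynomial in $\log X$ by Chebyshev's bounds. Let $q$ be a power of 2. By the Chinese remainder theorem, the cyclic and dihedral groups over $\mathbb Z_{q\Pi(X)}$ act faithfully on $q+3+5+\dots+p$ points. Direct products always act on disjoint unions.

***Computations.*** Fix a deterministic polynomial-space Turing machine $\boldsymbol M$ with a PSpace-complete language, and an input $\boldsymbol x$. We assume that the head moves at every step and that there is a unique accepting configuration, which has no successor. A configuration is a word of fixed length in which the symbol of the scanned cell also carries the state.

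Let $I$ be the set of pairs (cell, symbol). A configuration is encoded by its characteristic vector in $\{0,1\}^I$. Let $\xi^0$ and $\xi^1$ encode the initial and accepting configurations.

A step of $\boldsymbol M$ changes the symbols in two adjacent cells. It is therefore described by one of polynomially many *moves* $\rho=(A_\rho,B_\rho)$, where $A_\rho,B_\rho\subseteq I$ are disjoint two-element sets. The move is *applicable* if the bits in $A_\rho$ are 1 and those in $B_\rho$ are 0. It flips these four bits.

Thus, $\boldsymbol M$ accepts $\boldsymbol x$ iff applicable moves lead from $\xi^0$ to $\xi^1$. As observed by Lewis and Papadimitriou (1982), this stays true if moves may also be applied backwards. Indeed, the set of configurations that lead to $\xi^1$ is closed under predecessors and successors.

## 3. Characterising length by diameter

We use counters to restrict how often each generator can occur in a short word. Under these restrictions, every non-identity element will have a short word, while the identity will have one iff $|g|_\Sigma\le k$.

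**Theorem 2.** *Given an instance $(\Sigma,g,k)$ of Length with group $G$, one can construct in polynomial time a number $k'$ and a set $\Sigma'$ of permutations such that*

*(i) $\Sigma'$ is closed under inverses and generates the direct product of $G$ and an abelian group;*

*(ii) $\operatorname{diam}(\Sigma')\le k'$ iff $|g|_\Sigma\le k$.*

*Proof.* Let $T=\Pi(k+1)$ and let $z$ generate $\mathbb Z_{2T}$. Replace $G$, $\Sigma$ and $g$ by $G\times\mathbb Z_{2T}$, $\Sigma\cup\{z\}$ and $gz^{T-k}$. This adds $T-k$ to the length of $g$, so we may assume that $k=T$. By adding fixed points, we may also assume that $G$ acts on $\{1,\dots,n\}$ with $2^n>T$.

Let $G_i$ be the pointwise stabiliser of $\{1,\dots,i-1\}$. In polynomial time one can compute sets $U_i\ni1$ of representatives of the right cosets of $G_{i+1}$ in $G_i$ (Furst et al., 1980). Every element of $G$ has the form $u_n\cdots u_1$ with $u_i\in U_i$. We need the following fact:

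$(\ast)$ If $u_i\in U_i$ for all $i$ and some $u_i\ne1$, then no product of $u_1^{\pm1},\dots,u_n^{\pm1}$, each taken once and in any order, equals 1.

Indeed, for the least $i$ with $u_i\neq1$, exactly one factor moves the point $i$.

We introduce *symbols*, divided into classes, each with a *value* in $G$:

- Class 0 consists of the elements of $\Sigma$ and an *idle* symbol of value 1.
- Class $i$, for $1\le i\le n$, consists of the elements of $U_i$ and a *flag* $f_i$. The flag $f_1$ has value $g$, and the other flags have value 1.

Elements of $\Sigma$ and $U_i$ are their own values. Next we introduce *counters*. Each counter has a *demand* and gives each symbol a *weight*. Weights not listed below are 0, and $f_{n+1}$ means $f_1$.

| counter | demand | weights |
|---|---|---|
| $c_0$ | $T$ | 1 for the symbols of class 0 |
| $c_i$ $(1\le i\le n)$ | 1 | 1 for the symbols of class $i$ |
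| $d_i$ $(1\le i\le n)$ | 1 | 1 for the symbols in $U_i$ and for $f_{i+1}$ |
| $e$ | 1 | 1 for $f_1$ and for the symbols in each $U_i\setminus\{1\}$ |
| $h$ | $T$ | 1 for the idle symbol, $2^{i-1}$ for $f_i$ |

Let $\beta_j$ be the demand of counter $j$ and $C=\prod_j\mathbb Z_{2\beta_j}$. For each symbol, with value $s$ and weights $\kappa_j$, put into $\Sigma'$ all elements
$$\big(s^{\pm1},(\theta_j\kappa_j)_j\big)\in G\times C,\qquad\theta_j\in\{-1,0,1\}.$$
A symbol has at most four non-zero weights, so $\Sigma'$ has polynomial size. It is closed under inverses. The elements with all $\theta_j=0$ generate $G$, and every counter gives some symbol weight 1. Hence $\Sigma'$ generates $G\times C$, which proves (i). Set $k'=T+n$.

$(\Leftarrow)$ Suppose $|g|_\Sigma\le T$, and let $(s,\alpha)\in G\times C$. We first choose a word of $k'$ symbols with value $s$.

- If $s\ne1$, take $u_n\cdots u_1=s$ followed by $T$ idle symbols.
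- If $s=1$, take $f_1\cdots f_n$ followed by a shortest word for $g^{-1}$, padded with idle symbols to length $T$.

In both cases, a suitable choice of the $\theta_j$ at each position gives counter $j$ any total in $[-\beta_j,\beta_j]$. For $h$ in the second case, this is binary expansion. Otherwise the word contains at least $\beta_j$ symbols of weight 1. The choices for different counters are independent, so we obtain $(s,\alpha)$.

$(\Rightarrow)$ Take a word of length at most $k'$ for $(1,(\beta_j)_j)$, and choose for each letter a symbol it comes from. An integer congruent to $\beta_j$ modulo $2\beta_j$ has absolute value at least $\beta_j$. So the total weight on every counter meets its demand.

By $c_0,\dots,c_n$, the word has exactly $T$ symbols of class 0 and exactly one of each other class. By $d_i$, if $f_i$ occurs then so does $f_{i+1}$. Hence all flags occur or none does.

If none occurs, then $h$ forces all symbols of class 0 to be idle, and $e$ forces some $u_i\ne1$. This contradicts $(\ast)$. So all flags occur, and $v\,g^{\pm1}v'=1$ for words $v,v'$ over $\Sigma$ of total length at most $T$. It follows that $|g|_\Sigma\le T$. □

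## 4. Deciding the diameter of nilpotent groups: PSpace-hardness

We now attach a checker from Example 1 to every bit of a configuration.

**Theorem 3.** *Length and Diameter, directed or not, are PSpace-complete for metabelian nilpotent permutation groups of class 3.*

*Proof.* Put $N=2^{|I|}$, $k=(|I|+1)N$ and $P=\Pi(k^3+1)$. Let $E$ be the group of all permutations
$$(x,y)\mapsto(x+t,\;y+f(x))$$
of $\mathbb Z_P^2$, where $t\in\mathbb Z$ and $f$ is an integer polynomial of degree at most 2. It acts faithfully on the disjoint union of the $\mathbb Z_p^2$ with $p\mid P$ prime, which has polynomial size.

The elements with $t=0$ commute. Every commutator has $t=0$ and $\deg f\le1$. Taking a further commutator replaces $f$ by a finite difference of $f$. Hence $E$ is metabelian and nilpotent of class 3, and so is every subgroup of $E^I\times\mathbb Z_P$.

We define $\Sigma\subseteq E^I\times\mathbb Z_P$. Every generator has last component 1, and components not mentioned are trivial.

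- The generator for a move $\rho$ acts as $\mathit{off}$ in the components $i\in A_\rho$ and as $\mathit{on}$ in the components $i\in B_\rho$.
- The generator $\mathit{test}_i$, for $i\in I$, acts in component $i$ by $(x,y)\mapsto(x,\;y+(x-\xi^1_i)^2)$.
- The generator $\mathit{idle}$ is trivial in $E^I$.

The target $g$ has last component $k$ and acts in component $i$ by
$$(x,y)\mapsto\big(x+\xi_i^1-\xi_i^0,\;y+N(x-\xi_i^0)^2\big).$$

Suppose $\boldsymbol M$ accepts $\boldsymbol x$. Its computation has fewer than $N$ moves. Let $\nu_i$ of them flip bit $i$. Write down these moves, then $N-\nu_i$ copies of each $\mathit{test}_i$, and pad with $\mathit{idle}$ to length $k$.

Run this positive word in component $i$ from any point $(x,y)$. The first coordinate always equals the current value of bit $i$ plus $x-\xi_i^0$. So each of the $N$ letters that act in this component adds $(x-\xi_i^0)^2$ to the second coordinate. The word therefore has value $g$.

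Conversely, suppose a word of length at most $k$ has value $g$. Since $P>2k$, the last component shows that the word is positive. Run it in component $i$ from $(\xi_i^0,0)$, computing over the integers. The final second coordinate is a sum of at most $k$ squares, each at most $k^2$. It is divisible by $P>k^3$, so all these squares are 0.

This means that $\mathit{on}$ is only applied when $x=0$ and $\mathit{off}$ only when $x=1$. Thus, starting from $\xi^0$, every move in the word is applicable. The resulting 0–1 vector is congruent to $\xi^1$ modulo $P$ and so equals $\xi^1$. Hence $\boldsymbol M$ accepts $\boldsymbol x$.

This proves hardness of both versions of Length. An abelian direct factor keeps the group metabelian and of class 3, so Theorem 2 gives hardness of both versions of Diameter. □

## 5. Deciding the diameter of groups of class 2 in $\Pi_2^p$

The next theorem shows that class 3 in Theorem 3 cannot be lowered unless $\Pi_2^p=\mathrm{PSpace}$. Its proof adapts the exchange argument of Eisenbrand and Shmonin (2006).

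**Theorem 4.** *For nilpotent permutation groups of class 2, Length is NP-complete and Diameter is $\Pi_2^p$-complete, directed or not.*

*Proof.* By adding inverses to $\Sigma$, it suffices to prove the upper bounds for positive words. Let $|w|_a$ count the occurrences of $a$ in $w$, and $|w|_{ba}$ the occurrences of $ba$ as a subsequence, for $b\ne a$. Commutators are central, so sorting $w$ shows that these numbers determine its value.

A *block* is a maximal factor consisting of copies of one letter. Among the words with a given length $L$ and a given value, choose $w$ with the fewest blocks. Suppose some letter $a$ has more than $|\Sigma|\log_2(L^2+1)$ blocks. To each of them assign a vector in $\mathbb N^\Sigma$. Its $a$-entry is 1, and its $b$-entry, for $b\ne a$, is the number of $b$'s before the block.

Sums of these vectors have entries in $[0,L^2]$. Hence two different sets $J,J'$ of blocks have the same sum. We may take them disjoint, and then they are non-empty and of equal size. Let $\mu$ be the least length of a block in $J$. Shorten every block in $J$ by $\mu$ and lengthen every block in $J'$ by $\mu$.

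This preserves $|w|_a$ and $|w|_{ba}$, hence also $|w|_{ab}=|w|_a|w|_b-|w|_{ba}$. Counts not involving $a$ are unaffected. But a block disappears, a contradiction.

So $w$ has polynomially many blocks. It can be guessed with exponents in binary and evaluated by repeated squaring. Thus Length is in NP. As membership in $\langle\Sigma\rangle$ is in P, Diameter is in $\Pi_2^p$.

For the lower bounds, let $\Sigma\subseteq\mathbb Z_2^r$ consist of the columns of a parity-check matrix. Then Length is the NP-complete coset weight problem (Berlekamp, McEliece, & van Tilborg, 1978), and Diameter is the $\Pi_2^p$-complete covering radius problem (McLoughlin, 1984). □

## 6. Deciding the diameter of two-generator groups

Theorem 2 introduces many generators. For a single generator of order $N$, the diameter is $\lfloor N/2\rfloor$ and is easy to compute. We now show that two generators suffice for hardness.

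**Theorem 5.** *Diameter is PSpace-complete for solvable groups of derived length at most 3 given by two generators $a,b$. For every $\varepsilon\in(0,1)$, it is PSpace-hard to compute their diameter $D$ with additive error at most $D^{1-\varepsilon}$. The same holds for the directed diameter with respect to $a,a^{-1},b$.*

The generator $a$ will rotate a circular tape, and $b$ will apply one fixed rule to it.

### 6.1 One rule on a circle

A *circular rule* consists of

- a power of two $K\ge8$, given in unary, and a non-zero $d\in\mathbb Z_K$;
- a *guard* $\gamma\colon\mathbb Z_K\to\{-1,0,1\}$ that is non-zero at exactly $c\ge1$ points;
- a set $F\subseteq\mathbb Z_K$ of odd size on which $\gamma$ vanishes.

Put $\gamma_s(v)=\gamma(v-s)$. A *state* is a map $\sigma\colon\mathbb Z_K\to\{\pm1\}$. For $s\in\mathbb Z_K$ and $e=\pm1$, the letter $b_s^e$ negates the state on $F+s$. This step is *legal* in $\sigma$ if $\sigma(v)=e\gamma_s(v)$ whenever $\gamma_s(v)\ne0$. A word is *legal* if all its steps are legal when it is run from some state.

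The following lemma is proved in Appendix A.

**Lemma 6.** *Given $\boldsymbol x$, one can construct in polynomial time a circular rule with these properties.*

*(i) If $\boldsymbol M$ accepts $\boldsymbol x$, there is a legal positive word $w$ of length at most $2^K$ in which every letter occurs an even number of times. The occurrences of $b_0$ and $b_d$ in $w$ spell $b_0b_db_0b_d$, and for no $u\ne0$ does $w$ contain both $b_u$ and $b_{u+d}$.*

*(ii) Otherwise, no legal word contains both a letter $b_0^{\pm1}$ and a letter $b_d^{\pm1}$.*

### 6.2 Dihedral checkers

Let $\mathbb D=\mathbb Z\times\{\pm1\}$ with the product $(t,e)(t',e')=(t+et',ee')$. We call $t$ the *position* and $e$ the *sign*. Elements of sign $-1$ are involutions. Taking positions modulo $P$ gives the dihedral group $\mathbb D_P$.

We work in $\mathbb D^K\times\mathbb D^K$. The first $K$ components are *cells* and the others are *meters*, both indexed by $\mathbb Z_K$. Interpret $b_s$ as the following element:

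- in cell $v$, it is $(0,-1)$ if $v\in F+s$, and $(\gamma_s(v),1)$ otherwise;
- in meter $u$, it is $(0,-1)$ if $s=u$, $(1,-1)$ if $s=u+d$, and trivial otherwise.

Let $\Gamma$ be the group generated by the $b_s$. Suppose $b_{s_1}^{e_1}\cdots b_{s_L}^{e_L}$ leads through the states $\sigma_0,\dots,\sigma_L$, and its value has position $x_v$ in cell $v$. The product rule gives
$$\sigma_0(v)\,x_v=\sum_{l=1}^{L}\sigma_{l-1}(v)\,e_l\,\gamma_{s_l}(v).\tag{1}$$
A legal step contributes $|\gamma_{s_l}(v)|$ to this sum. Summed over all cells, a legal step contributes $c$ and an illegal one at most $c-2$.

A *translation* is an element all of whose signs are 1. We write it as its pair $(x,y)\in\mathbb Z^K\times\mathbb Z^K$ of position vectors. For example, $b_s^2=(2\gamma_s,0)$. Conjugating a translation by $h$ multiplies its entries by the signs of $h$.

**Lemma 7.**

*(i) For every choice of signs in the cells, some $h\in\Gamma$ has these signs and is such that $h$ and $h^{-1}$ are values of positive words of total length at most $4K(K+1)$.*

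*(ii) $\Gamma$ contains $(x,0)$ for every $x\in4\mathbb Z^K$.*

*Proof.* (i) Over $\mathbb F_2$ we have $X^K-1=(X-1)^K$. Since $|F|$ is odd, $\sum_{v\in F}X^v$ is invertible modulo this polynomial. So the shifts of $F$ span $\mathbb F_2^K$, and a product $h$ of at most $K$ generators has the required signs.

Let $z=b_0\cdots b_{K-1}$ and let $\tilde z$ be the reversed word. We claim that
$$(b_s^2z)^2\,\tilde z^{\,2}=1.$$
In each cell, $b_s^2z$ and $\tilde z$ have sign $(-1)^{|F|}=-1$ and so are involutions. In each meter, all generators square to 1, so the product is $zz\tilde z\tilde z=1$. Hence $b_s^{-1}$ equals a positive word of length $4K+3$, and (i) follows.

(ii) Given $v$, choose $s$ with $\gamma_s(v)\ne0$, and choose $h$ whose only negative cell is $v$. Then $b_s^2\,h\,b_s^{-2}h^{-1}$ is a translation whose only non-zero entry is $\pm4$, in cell $v$. □

Now set
$$R=8\,\Pi(2^{K^2}),\qquad P=8\,\Pi(2^KKR),\qquad B=\frac{KP}{2c},\qquad\Delta=\frac{R}{8K}.$$
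Since $K\ge8$, we have $\Delta\ge2\cdot64^K$. Let $G$ be the image of $\Gamma$ in $\mathbb D_P^K\times\mathbb D_R^K$, with generators $\Sigma=\{b_s\mid s\in\mathbb Z_K\}$.

Moving all cells halfway round takes at least $B$ steps. The meters can be set along the way at negligible extra cost precisely when $\boldsymbol M$ accepts.

**Lemma 8.** *If $\boldsymbol M$ accepts $\boldsymbol x$, then $\operatorname{diam}^+(\Sigma)\le B+\Delta$. Otherwise, $\operatorname{diam}(\Sigma)\ge B+2\Delta$.*

*Proof.* Suppose $\boldsymbol M$ does not accept. The element $(b_0b_d)^2$ is a translation with even entries. So $(b_0b_d)^{R/2}$ is a translation with entries divisible by 4, and its entry in meter 0 is $-R/2$. By Lemma 7 (ii), $G$ contains an element with position $P/2$ in every cell and $R/2$ in meter 0.

Take a word of length $L$ for this element. Its value in $\Gamma$ has positions with $|x_v|\ge P/2$ for all $v$ and $|y_0|\ge R/2$. Run the word from the state $\sigma_0(v)=\operatorname{sgn}x_v$, and let $m$ be the number of illegal steps. Summing (1) over the cells gives
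$$KP/2\le cL-2m.$$

The illegal steps separate $m+1$ legal factors. By Lemma 6 (ii), each factor has value $(0,1)$, $(0,-1)$ or $(1,-1)$ in meter 0, as does each single letter. Hence $R/2\le|y_0|\le2m+1$. Therefore
$$L\ge B+\frac{R/2-1}{c}\ge B+2\Delta.$$

Now suppose $\boldsymbol M$ accepts. Reducing positions modulo 4 maps $\Gamma$ onto a group of order at most $64^K$. So every element of $\Gamma$ is a translation $(x,y)\in4\mathbb Z^{2K}$ times a positive word of length at most $64^K$. It remains to produce $(x,y)$ in $G$, where we may assume that all $|x_v|\le P/2$. Choose a state $\sigma$ with $x_v=\sigma(v)|x_v|$. We proceed in two stages.

*Setting the meters.* Take $w$ from Lemma 6 (i), and let $w_u$ result from adding $u$ to all its indices. The value of $w_u$ is a translation with entry $-2$ in meter $u$ and 0 in the other meters. By (1) and Lemma 7 (i), some conjugate $h_uw_uh_u^{-1}$ has entry
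$$\sigma(v)\sum_s|w_u|_{b_s}\,|\gamma_s(v)|$$
in each cell $v$, and $\pm2$ in meter $u$. Choose $0\le k_u<R/2$ such that $h_uw_u^{k_u}h_u^{-1}$ sets meter $u$ to $y_u$ modulo $R$, and apply these $K$ words.

Put $\nu_s=\sum_uk_u|w_u|_{b_s}$. This number is even, and $\nu_s\le|w|R/2\le2^{K-1}R$. Cell $v$ has moved by $\sigma(v)\delta_v$, where $\delta_v=\sum_s\nu_s|\gamma_s(v)|$ is even and at most $P/4$. The remaining displacement $x_v'=x_v-\sigma(v)\delta_v$ thus satisfies
$$|x_v'|\le P/2-\delta_v,\qquad x_v'\equiv\delta_v\pmod 4.\tag{2}$$

*Setting the cells.* Let $\mu$ be the least multiple of 4 with $\mu\ge P/(2c)$. Then $\mu\ge\nu_s$ for all $s$. Form a list with $(\mu-\nu_s)/2$ consecutive copies of $b_s^2$, for each $s$ in turn. These translations do not affect the meters. Exactly $(c\mu-\delta_v)/2$ of them move cell $v$, each by $\pm2$, and conjugation lets us choose the directions freely.

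For each $v$, choose a cut in the list. Move $v$ forwards before the cut and backwards after it. As the cut varies, the total takes every value of absolute value at most $c\mu-\delta_v$ that is congruent to $c\mu-\delta_v$ modulo 4. By (2), some cut gives $x_v'$. The $K$ cuts and the changes of $s$ split the list into at most $2K$ pieces, each needing one conjugation.

Apart from at most $3K$ conjugations, the two stages use $K\mu\le B+4K$ letters. The total length is at most
$$B+4K+12K^2(K+1)+64^K\le B+2\cdot64^K\le B+\Delta.\qquad\square$$

### 6.3 Rotating the tape

It remains to obtain all the $b_s$ from $b_0$ by rotation. We give the rotation such a large order that the most distant elements need all the rotating steps anyway.

*Proof of Theorem 5.* Let $T=K\,\Pi(4KP)$, so that $T\ge4K^2P$. Rotating cells and meters is an automorphism of $G$. Form $G\rtimes\langle a\rangle$, where $a$ has order $T$ and $ab_sa^{-1}=b_{s+1}$. This group is generated by $a$ and $b=b_0$. Its derived length is at most 3 because $G$ is metabelian.

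The group acts faithfully on polynomially many points. Namely, $a$ rotates the point sets of the cells and of the meters, and has one extra cycle of length $p$ for each odd prime $p\mid T$.

A word for $ga^{T/2}$, with $g\in G$, has at least $T/2$ letters $a^{\pm1}$. Moving these to the right shows that it also has at least $|g|_\Sigma$ letters $b^{\pm1}$. So if $\boldsymbol M$ does not accept, Lemma 8 gives
$$\operatorname{diam}(\{a,b\})\ge T/2+B+2\Delta.\tag{3}$$

Suppose $\boldsymbol M$ accepts, and consider $ga^t$ with $|t|\le T/2$. By Lemma 8, $g=b_{s_1}\cdots b_{s_L}$ with $L\le B+\Delta\le KP$. If $t\ge0$, represent the indices by integers $0=s_0\le s_1\le\dots\le s_L$ with gaps below $K$. Then $s_L\le T/4$ and
$$ga^t=a^{s_1}\,b\,a^{s_2-s_1}\,b\cdots b\,a^{t-s_L}.$$
This word has $s_L+|t-s_L|\le T/2$ letters $a^{\pm1}$. For $t<0$, use non-increasing representatives. Hence
$$\operatorname{diam}^+(\{a,a^{-1},b\})\le T/2+B+\Delta.\tag{4}$$
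Since $\operatorname{diam}(\{a,b\})\le\operatorname{diam}^+(\{a,a^{-1},b\})$, the bounds (3) and (4) apply to both diameters. The threshold $\lfloor T/2+B+\Delta\rfloor$ gives PSpace-hardness.

Finally, $T\ge2^{K^2}$ and $T/\Delta=2^{O(K)}$, so $T^{1-\varepsilon}<\Delta/2$ for all sufficiently long inputs. The right-hand sides of (3) and (4) are at most $T$, and the functions $D\pm D^{1-\varepsilon}$ increase for $D\ge1$. An estimate with error at most $D^{1-\varepsilon}$ therefore separates the two cases. □

## 7. Conclusions

Mounting cell-by-cell checkers on cycles of prime length works for permutation groups once errors are counted rather than rejected. For nilpotent groups, this locates the jump to PSpace exactly between classes 2 and 3. For the number of generators, the jump occurs between one and two. Several questions remain.

**1.** Our bound for the directed diameter uses the three generators $a,a^{-1},b$. We have not proved it for two.

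**2.** Theorem 3 uses many generators, and the groups in Theorem 5 are not nilpotent. What is the complexity when both the class and the number of generators are bounded?

**3.** The gap in Theorem 5 is large in absolute terms but tiny relative to the diameter. How hard is approximation within a constant factor?

**4.** Transitive groups have quasipolynomial diameter (Helfgott & Seress, 2014), so our exponential counters are unavailable there. Is Diameter in $\Pi_2^p$ for these groups?

## Appendix A. Proof of Lemma 6

We first replace moves by reversible changes of single bits, as in the constraint logic of Hearn and Demaine (2005). We then place the resulting rules at sparse offsets on a circle, a device familiar from the two-generator embeddings of Neumann and Neumann (1959).

***Single-bit rules.*** Take the bits in $I$ and one *flag* for each move. Number these bits $1,\dots,r$ and write their values as $\pm1$. A *rule* has a guard, which is a partial assignment to the bits, and flips at most one bit, which its guard does not mention. Applying a rule therefore preserves its guard, and applying it again undoes it.

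For each move $\rho$, we use six rules:

- two flip the flag of $\rho$, provided that all other flags are off and the bits in $A_\rho\cup B_\rho$ are as before $\rho$ or as after $\rho$, respectively;
- four flip one bit of $A_\rho\cup B_\rho$ each, provided that the flag of $\rho$ is on.

List one of these rules twice, so that their number is odd.

Let $\tau^0$ and $\tau^1$ be $\xi^0$ and $\xi^1$ with all flags off. In a run from $\tau^0$, at most one flag is on at any time. Two consecutive flag-free assignments are equal or differ by one move, applied forwards or backwards. Conversely, every move can be simulated. By Section 2, $\boldsymbol M$ accepts $\boldsymbol x$ iff $\tau^0$ and $\tau^1$ are connected.

Add rules 0 and 1, which flip nothing and have the guards $\tau^0$ and $\tau^1$. Number the other rules $2,\dots,k-1$. Let $\gamma^j\in\{-1,0,1\}^r$ be the guard of rule $j$.

***The circle.*** Take the least powers of two with $n>2r+4$ and $K'\ge4k^3$, and put $K=nK'$. Let $z_j=j+2kj^2$ for $0\le j<k$.

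The differences $z_j-z_{j'}$ with $j\ne j'$ are non-zero and pairwise distinct modulo $K'$. Indeed, they lie strictly between $-2k^3$ and $2k^3$. Reduction modulo $2k$ determines $j-j'$, and the remaining term then determines $j+j'$.

Write $\langle i,\lambda\rangle$ for $i+n\lambda\in\mathbb Z_K$, where $0\le i<n$ and $\lambda\in\mathbb Z_{K'}$. The cells $\langle1,\lambda\rangle,\dots,\langle r,\lambda\rangle$ form *layer* $\lambda$. The cells outside the layers are *markers*. Define
$$\gamma\langle i,\lambda\rangle=\begin{cases}-1&\text{if }i\in\{0,r+1\},\\ 1&\text{if }i>r+1,\\ \gamma^j_i&\text{if }1\le i\le r\text{ and }\lambda=-z_j,\\ 0&\text{otherwise.}\end{cases}$$
Let $F=\{\langle i,-z_j\rangle\mid\text{rule }j\text{ flips bit }i\}$ and $d=nz_1$. This is a circular rule. The letter $b_{n\mu}$ tests the markers and, for every $j$, applies rule $j$ to layer $\mu-z_j$.

***Proof of (i).*** Take a shortest sequence $j_1\dots j_m$ of rules leading from $\tau^0$ to $\tau^1$. It avoids rules 0 and 1, and $m<2^r$. Obtain $w$ from
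$$(0\;j_1\cdots j_m\;1\;j_m\cdots j_1)^2$$
by replacing each $j$ with $b_{nz_j}$. Its length is at most $2^{r+2}\le2^K$, every letter occurs an even number of times, and $b_0,b_d$ occur as required. If both $b_u$ and $b_{u+d}$ occur, then $u=0$, because the difference $z_1-z_0$ arises only once.

To see that $w$ is legal, set the markers according to $\gamma$ and layer 0 to $\tau^0$. The markers never change, and layer 0 follows the displayed sequence. Any other layer affected by $w$ is $z_{j'}-z_j$ for a unique pair $j'\ne j$, and only rule $j$ is ever applied to it. Initialise it so that the guard of rule $j$ holds. This guard then holds throughout.

***Proof of (ii).*** Let $b_s^e$ and $b_{s'}^{e'}$ be consecutive letters of a legal word. A step does not change the cells it tests, so $e\gamma_s$ and $e'\gamma_{s'}$ agree wherever both are non-zero.

The set $Z=\{r+2,\dots,n-1\}$ contains more than half of the residues modulo $n$. So $Z+s$ and $Z+s'$ intersect, which gives $e=e'$. Let $\delta\in\{0,\dots,n-1\}$ be the residue of $s-s'$. If $\delta\ne0$, then $\delta$ or $\delta+r+1$ lies in $Z$. In that case $\gamma_s(v)=-1$ and $\gamma_{s'}(v)=1$ for $v=s$ or $v=s+r+1$, which is impossible.

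Hence all letters of a legal word have the same exponent, and their indices are congruent modulo $n$. By negating the states, we may assume that the exponent is 1. If the word contains $b_0$ and $b_d$, then all indices are multiples of $n$. Layer 0 then follows a run that applies both rule 0 and rule 1. So $\tau^0$ and $\tau^1$ are connected, and $\boldsymbol M$ accepts $\boldsymbol x$. □

## References

Berlekamp, E. R., McEliece, R. J., & van Tilborg, H. C. A. (1978). On the inherent intractability of certain coding problems. *IEEE Trans. Inf. Theory*, 24(3), 384–386.

Cho, S., & Huynh, D. T. (1991). Finite-automaton aperiodicity is PSPACE-complete. *Theor. Comput. Sci.*, 88(1), 99–116.

Eisenbrand, F., & Shmonin, G. (2006). Carathéodory bounds for integer cones. *Oper. Res. Lett.*, 34(5), 564–568.

Even, S., & Goldreich, O. (1981). The minimum-length generator sequence problem is NP-hard. *J. Algorithms*, 2(3), 311–313.

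Furst, M., Hopcroft, J., & Luks, E. (1980). Polynomial-time algorithms for permutation groups. In *Proc. FOCS 1980*, pp. 36–41.

Hearn, R. A., & Demaine, E. D. (2005). PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theor. Comput. Sci.*, 343, 72–96.

Helfgott, H. A., & Seress, Á. (2014). On the diameter of permutation groups. *Ann. of Math.*, 179(2), 611–658.

Jerrum, M. R. (1985). The complexity of finding minimum-length generator sequences. *Theor. Comput. Sci.*, 36, 265–289.

Kozen, D. (1977). Lower bounds for natural proof systems. In *Proc. FOCS 1977*, pp. 254–266.

Kurucz, A., Ryzhikov, V., Savateev, Y., & Zakharyaschev, M. (2022). Deciding FO-rewritability of regular languages and ontology-mediated queries in linear temporal logic. arXiv preprint.

Lewis, H. R., & Papadimitriou, C. H. (1982). Symmetric space-bounded computation. *Theor. Comput. Sci.*, 19, 161–187.

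Lohrey, M., & Rosowski, A. (2023). On the complexity of diameter and related problems in permutation groups. In *Proc. ICALP 2023*, vol. 261 of *LIPIcs*.

McLoughlin, A. M. (1984). The complexity of computing the covering radius of a code. *IEEE Trans. Inf. Theory*, 30(6), 800–804.

Neumann, B. H., & Neumann, H. (1959). Embedding theorems for groups. *J. London Math. Soc.*, 34, 465–479.
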